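\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\hh}{\mathfrak h}
\newcommand{\ot}{\otimes}

\begin{document}
\title{Bilinear B\"acklund transformations and Lax pairs for the Kac--Wakimoto hierarchies of type ADE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The bilinear Boussinesq system belongs to the principal Kac--Wakimoto hierarchy of type $A_2$. For every simply laced type, including $E_6$, $E_7$ and $E_8$, we construct a bilinear B\"acklund transformation with a spectral parameter. It covers all flows and consists of finitely many Hirota equations and one recursion of fixed order. We determine all its solutions, decide which of them solve the hierarchy, and prove a closed superposition formula. The transformation yields a Lax pair for all flows and a linear criterion for a series to be a tau function.
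\end{abstract}

\noindent\textbf{Keywords:} Hirota equations, B\"acklund transformation, superposition formula, Lax pair, Kac--Wakimoto hierarchy

\tableofcontents

\section{Introduction}

A bilinear B\"acklund transformation produces new solutions from old ones. Since it is linear in the new solution, it also supplies a Lax pair \cite{Hi,HS,Zh}. Bai and Lv \cite{BL} carried this out for the system
\begin{equation}\label{BLsys}
(D_x^4+3D_{t_2}^2)f\cdot f=0,\qquad (D_xD_{t_4}-4D_x^3D_{t_2})f\cdot f=0 .
\end{equation}
Their transformation concerns two flows and has no spectral parameter.

Whole hierarchies have been treated one at a time by means of recursive, or unified, bilinear forms. Examples are the KdV and AKNS hierarchies \cite{HYZ}, the Boussinesq hierarchy \cite{HLL} and the Sawada--Kotera hierarchy \cite{HB}. For classical Lie algebras one can also use free fermions or differential operators \cite{JM,TW,YC,Za,CCW}. Kac and Wakimoto \cite{KW} attached a bilinear hierarchy to every simply laced Lie algebra, and its solutions give solutions of the Drinfeld--Sokolov zero curvature equations \cite{HM}. To our knowledge, recursive bilinear B\"acklund transformations and superposition formulas have not been given for these hierarchies in general, nor for any type $E_n$.

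Our aim is to give them for all types at once. Let $h$ be the Coxeter number. For each minuscule weight $\omega$ the transformation consists of finitely many explicit equations of weighted degree at most $h$ and the recursion
\[
\big[2D_{m+h}-\big(C_\omega(D)+(2-|\omega|^2)\lambda\big)D_m\big]g\cdot f=0,
\]
where the polynomial $C_\omega$ does not depend on $m$. A second transformation, with a two-step recursion, exists in every type. It covers $E_8$, which has no minuscule weight. The transformation of \cite{BL} is the case $A_2$, $m=1$, $\lambda=0$.

Several ingredients are known. We use the coset Virasoro operators of \cite{GKO}. At $\lambda=0$ our generating equation in the minuscule case is the Casimir relation of \cite{PK} for two fundamental modules. The use of vertex and intertwining operators for tau functions goes back to \cite{JM,KW,GL}, and the interpretation of B\"acklund transformations as Hecke modifications is discussed in \cite{BN}. What we add is the reduction to one recursion, the determination of its solution space, the superposition formula and the linear criterion.

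Section 2 derives a recursive bilinear equation from each hierarchy. Section 3 contains the B\"acklund transformations and their superposition. Section 4 gives the Lax pair and the criterion, and Section 5 concludes.

\section{Recursive equations from the Kac--Wakimoto system}

\subsection{Notation}

The facts in this subsection are standard \cite{Ko,Ka}. Let $\g$ be a simple Lie algebra of type ADE, with Cartan subalgebra $\mathfrak t$, Weyl vector $\rho$ and highest root $\theta$. Roots have square length $2$, and $\{u_i\},\{u^i\}$ are dual bases of $\g$. We write $u(n)=uz^n$ in the affine algebra $\hat\g$.

The integrable irreducible highest weight modules $F_\omega$ of level one are indexed by $\omega=0$ and the minuscule weights. These weights represent the weight lattice modulo the root lattice. The Sugawara operators satisfy $[L_k,u(n)]=-nu(n+k)$. The lowest eigenvalue of $L_0$ on $F_\omega$ is
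\[
\Delta_\omega=|\omega|^2/2=(\rho|\omega)/h,
\]
and its eigenspace is the irreducible $\g$-module $V_\omega$.

Let $H_1$ be a cyclic element, that is, a sum of nonzero root vectors for the simple roots and $-\theta$. Its centralizer $\hh$ is a Cartan subalgebra orthogonal to $\mathfrak t$. After scaling, $H_1$ is part of a basis $H_a$ of $\hh$, indexed by the exponents $0<a<h$, such that $H_a$ has components of heights $a$ and $a-h$ only, and $(H_a|H_b)=h\delta_{b,h-a}$. In type $D_{2k}$ the two exponents $h/2$ count as different labels, exchanged by $a\mapsto h-a$.

Let $E$ be the set of labels $a+nh$, $n\in\mathbb Z$, and $E_+$ its positive part. For the roots $\alpha$ of $(\g,\hh)$ put $\alpha_{a+nh}=\alpha(H_a)$, and choose root vectors with $(A_\alpha|A_{-\alpha})=1$. For $u$ of height $j$ put
\[
u[\zeta]=\sum_n u(n)\zeta^{-nh-j}-(\rho|u)/h,
\]
and extend linearly. Write $H_a[\zeta]=\sum_n\Lambda_{a+nh}\zeta^{-a-nh}$. The principal realization identifies every $F_\omega$ with $\C[t_m:m\in E_+]$. The highest vector is $1$, we have $\Lambda_m=\partial_m$ and $\Lambda_{-m}=mt_m$ for $m\in E_+$, and
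\begin{equation}\label{vo}
A_\alpha[\zeta]=(\omega-\rho/h|A_\alpha)\,
e^{\sum\alpha_mt_m\zeta^m}e^{-\sum\alpha_{-m}\partial_m\zeta^{-m}/m}.
\end{equation}
Sums in exponents run over $E_+$.

The word \emph{degree} refers to $\deg t_m=\deg y_m=\deg D_m=m$. If $u$ has height $j$, then $u(n)$ lowers the degree by $nh+j$. Homogeneous operators extend to formal power series, and all functions below are such series. We identify $g\ot f$ with
\[
g(t+y)f(t-y)=e^{\sum y_mD_m}g\cdot f,
\]
and write $\epsilon$ for evaluation at $t=y=0$.

\subsection{The bilinear operators}

On $F_\omega\ot F_{\omega'}$ define
\begin{equation}\label{Om}
\Omega_k=L_k\ot1+1\ot L_k-\sum_{n\in\mathbb Z}\sum_i u_i(n)\ot u^i(k-n).
\end{equation}
These are $h+2$ times the coset Virasoro operators \cite{GKO}, so they commute with the diagonal action of $\hat\g$. The \emph{Kac--Wakimoto hierarchy} is the equation $\Omega_0(f\ot f)=0$ with $\omega=\omega'=0$. For $\omega'=0$ and $k\ge-1$, \eqref{Om} gives
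\begin{equation}\label{vac}
\Omega_k(v\ot1)=L_kv\ot1-\sum_{n\ge1}\sum_iu_i(n+k)v\ot u^i(-n)1 .
\end{equation}

Put $b_m=\Lambda_m\ot1-1\ot\Lambda_m$, so that $b_m=\partial_{y_m}$ and $b_{-m}=2my_m$ for $m\in E_+$. For $k=0$ and $\omega=\omega'=0$ the next formula is that of \cite{KW}; see also \cite{FGM}.

\begin{lemma}\label{form}
Let $c_\alpha=(\omega-\rho/h|A_\alpha)(\omega'-\rho/h|A_{-\alpha})$. Then
\begin{align}\label{Omy}
\Omega_k={}&\frac1{2h}\sum_{m\in E}{:}b_mb_{kh-m}{:}+\delta_{k0}\frac{|\rho|^2}{h^2}\notag\\
&-\operatorname{Coef}_{\zeta^{-kh}}\sum_\alpha c_\alpha\,
e^{2\sum\alpha_my_m\zeta^m}e^{-\sum\alpha_{-m}\partial_{y_m}\zeta^{-m}/m},
\end{align}
where the colons put derivatives on the right. This differential operator depends only on $\omega-\omega'$ modulo the root lattice.
\end{lemma}

\begin{proof}
The coefficient of $\zeta^{-kh}$ in $\sum_iu_i[\zeta]\ot u^i[\zeta]$ is
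\[
\sum_{n,i}u_i(n)\ot u^i(k-n)-\frac{\rho(k)\ot1+1\ot\rho(k)}h+\delta_{k0}\frac{|\rho|^2}{h^2}.
\]
The operators $L_k-\rho(k)/h$ and $\frac1{2h}\sum_m{:}\Lambda_m\Lambda_{kh-m}{:}$ have the same commutator $-\frac mh\Lambda_{m+kh}$ with each $\Lambda_m$, so they differ by a scalar. The scalar is zero: for $k\ne0$ by degree, and for $k=0$ because $\Delta_\omega=(\rho|\omega)/h$. Now compute $\sum_i u_i[\zeta]\ot u^i[\zeta]$ in the dual bases $\{H_a,A_\alpha\}$ and $\{H_{h-a}/h,A_{-\alpha}\}$. With \eqref{vo} this gives \eqref{Omy}.

For each $\omega$ there is a unique Weyl group element $w_\omega$ such that $x\mapsto w_\omega x+\omega$ preserves the fundamental alcove. These maps form a group isomorphic to the weight lattice modulo the root lattice. They fix $\rho/h$, and $w_\omega$ permutes the simple roots together with $-\theta$. The adjoint torus of $\mathfrak t$ acts freely on cyclic elements, and invariant polynomials separate its orbits \cite{Ko}. Hence $w_\omega$ has a unique lift $n_\omega$ to the adjoint group that fixes $H_1$, and $\omega\mapsto n_\omega$ is a homomorphism.

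Since $H_1$ is regular semisimple, $n_\omega$ lies in the torus of $\hh$. From $n_\omega(\rho/h)=\rho/h-\omega$ we get
\[
c_\alpha=\alpha(n_\omega^{-1}n_{\omega'})\,(\rho|A_\alpha)(\rho|A_{-\alpha})/h^2 ,
\]
which proves the last assertion.
\end{proof}

Take $\omega'=0$. In \eqref{Omy} replace $\partial_y$ by $D$, multiply by $e^{\sum y_mD_m}$, and call the coefficient of the monomial $y^I$ in the result $\Omega^\omega_{k,I}(D)$. It is a homogeneous polynomial of degree $\deg y^I+kh$, and
\[
\Omega_k(g\ot f)=\sum_Iy^I\,\Omega^\omega_{k,I}(D)\,g\cdot f .
\]
The same formula holds for $\Omega_kb_m$, $m\in E_+$, with $\Omega^\omega_{k,I}(D)D_m$ on the right.

Define $s_j^\alpha(D)$ by $e^{-\sum\alpha_{-m}D_m\zeta^{-m}/m}=\sum_j s^\alpha_j\zeta^{-j}$. Since $\mathfrak t\perp\hh$, we have $\sum_\alpha c_\alpha=|\rho|^2/h^2-\Delta_\omega$. The coefficients of $y^0$ are therefore
\begin{gather}
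\Omega^\omega_{-1,0}=0,\qquad \Omega^\omega_{0,0}=\Delta_\omega,\notag\\
\Omega^\omega_{k,0}=\frac1{2h}\sum_{0<m<kh}D_mD_{kh-m}-\sum_\alpha c_\alpha s^\alpha_{kh}\qquad(k\ge1).\label{const}
\end{gather}
We put
\[
C_\omega=\Omega^\omega_{1,0},\qquad G=\Omega^0_{2,0}.
\]
On $F_0$, evaluation at $t=0$ kills the images of $L_1$ and of all $u(n)$ with $n\le0$. So $\epsilon\,\Omega_1=0$ on $F_0\ot F_0$, that is, $C_0=0$.

For a polynomial $p(z)=\sum p_jz^j$ write $\Omega[p]=\sum p_j\Omega_{j-1}$. All our recursions come from the following lemma.

\begin{lemma}\label{shift}
If $\Omega[p]\Xi=\kappa\Xi$ and $\Omega[zp]\Xi=\kappa'\Xi$ with scalars $\kappa,\kappa'$, then for all $m\in E_+$
\begin{equation}\label{sh}
(\Omega[zp]-\kappa')b_m\Xi-(\Omega[p]-\kappa)b_{m+h}\Xi=2\sum_jp_jb_{m+jh}\Xi .
\end{equation}
\end{lemma}

\begin{proof}
It suffices to show that
\[
[b_{m+h},\Omega_k]-[b_m,\Omega_{k+1}]=2b_{m+(k+1)h}.
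\]
Commutation with $b_m$ multiplies the exponential term for $\alpha$ in \eqref{Omy} by $2\alpha_m\zeta^m$. As $\alpha_{m+h}=\alpha_m$, these terms cancel in the difference. The quadratic term contributes $\frac{2m}hb_{m+kh}$ to $[b_m,\Omega_k]$, and the identity follows.
\end{proof}

\subsection{The recursive form}

Let $\mathcal G=\exp(z^{-1}\g[[z^{-1}]])$. Its elements act on the completion of each $F_\omega$ as the identity plus terms that raise the degree. Put
\[
M=\C1+z^{-1}\g[z^{-1}]1\subset F_0 .
\]
This subspace is graded and is stable under $\g$ and $L_0$, and $L_0$ is invertible on $F_0/M$. We need a formal version of the orbit theorem of \cite{PK}.

\begin{lemma}\label{orbit}
Let $f(0)=1$. Exactly one of the following holds.
\begin{enumerate}
\item[(a)] $f=\gamma1$ with $\gamma\in\mathcal G$, and $\Omega_k(f\ot f)=0$ for all $k\ge-1$.
\item[(b)] $f=\gamma(1+f_d+\text{higher terms})$ with $\gamma\in\mathcal G$ and $f_d\notin M$ homogeneous of degree $d>0$, and $\Omega_0(f\ot f)\ne0$.
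\end{enumerate}
\end{lemma}

\begin{proof}
If the lowest nonconstant term of $f$ is $X1$ with $X\in z^{-1}\g[z^{-1}]$ homogeneous, apply $e^{-X}$ and repeat. Either the process converges degree by degree and $f\in\mathcal G1$, or it stops at a term $f_d\notin M$. In the first case use $\Omega_k(1\ot1)=0$.

In the second case we may take $\gamma=1$. The part of degree $d$ of $\Omega_0(f\ot f)$ is $\Omega_0(f_d\ot1+1\ot f_d)$. Evaluate the first factor at $0$ and reduce the second modulo $M$. By \eqref{vac} and its mirror image, the result is $L_0f_d\bmod M$, which is not zero.
\end{proof}

\begin{theorem}\label{unified}
Every solution of the hierarchy with $f(0)=1$ satisfies, for all $m\in E_+$,
\begin{equation}\label{uni}
\big(D_1D_{m+h}-B(D)D_m\big)f\cdot f=0,\qquad
B=\frac{D_{h+1}}{2h}-\frac12\sum_\alpha c_\alpha\alpha_1s^\alpha_{h+1},
\end{equation}
where $c_\alpha$ is taken with $\omega=\omega'=0$.
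\end{theorem}

\begin{proof}
Apply \eqref{sh} with $p=z$ and $\Xi=f\ot f$, and take the coefficient of $y_1$. The Hirota polynomial of $\Omega_1$ at $y_1$ is $4B$, by \eqref{Omy} and $C_0=0$. That of $\Omega_0$ is a multiple of $D_1$. It equals $2D_1$, because $t_1\in\g(-1)1$ and \eqref{vac} gives $\Omega_0(t_1\ot1)=t_1\ot1-1\ot t_1=2y_1$.
\end{proof}

\noindent\textbf{The Boussinesq case.} Let $\g=\mathfrak{sl}_3$, $H_1=E_{12}+E_{23}+E_{31}$ and $H_2=H_1^2$. Roots correspond to pairs $\eta\ne\eta'$ of cube roots of unity, with $\alpha_m=\eta^m-\eta'^m$. For $\omega'=0$ one finds $c_\alpha=1/27$ if $\omega=0$, and $c_\alpha=\eta/(27\eta')$ if $V_\omega=\C^3$. Hence $B=\frac14(D_4+D_1^2D_2)$. Equation \eqref{uni} is then the recursion in the system of \cite{BL}, whose $D_{t_m}$ is our $12^{\lfloor m/3\rfloor}D_m$.

\section{Bilinear B\"acklund transformations}

\subsection{The transformations}

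Let $\nu$ be either a minuscule weight $\omega$ or the symbol $*$. Put
\[
F_*=F_0,\qquad V_*=\C1\oplus\g(-1)1,\qquad N_\nu=\dim V_\nu .
\]
The highest degree $d_\nu$ occurring in $V_\nu$ is $d_\omega=2(\rho|\omega)$ or $d_*=2h-1$. On $F_\nu\ot F_0$ define
\begin{equation}\label{T}
T_\nu(\lambda)=\Omega_0-\lambda\Omega_{-1}-K_\nu,\qquad K_\omega=\Delta_\omega,\quad K_*=1-\sigma,
\end{equation}
where $\lambda\in\C$ and $\sigma$ exchanges the two factors. Its Hirota coefficients are
\begin{align*}
T_{\omega,I}&=\Omega^\omega_{0,I}-\lambda\Omega^\omega_{-1,I}-\Delta_\omega D^I/I!,\\
T_{*,I}&=\Omega^0_{0,I}-\lambda\Omega^0_{-1,I}-\big(D^I-(-D)^I\big)/I! .
\end{align*}
The transformation $\mathrm{BT}_\omega(\lambda)$ is the system
\begin{equation}\label{BT1}
\left\{\begin{array}{ll}
T_{\omega,I}\,g\cdot f=0,&\deg y^I\le h,\\[3pt]
\big[2D_{m+h}-\big(C_\omega+(2-|\omega|^2)\lambda\big)D_m\big]g\cdot f=0,\quad&m\in E_+.
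\end{array}\right.
\end{equation}
The transformation $\mathrm{BT}_*(\lambda)$ is the system
\begin{equation}\label{BT2}
\left\{\begin{array}{ll}
T_{*,I}\,g\cdot f=0,&\deg y^I\le 4h-2,\\[3pt]
\big[2(D_{m+2h}-2\lambda D_{m+h}+\lambda^2D_m)-GD_m\big]g\cdot f=0,&m\in E_+.
\end{array}\right.
\end{equation}

Let $\mathcal C_\omega\subset V_\omega$ be the orbit of the highest vector under the simply connected group of $\g$, together with $0$. Let $\mathcal C_*\subset V_*$ consist of the vectors $c+X(-1)1$, where $c\in\C$ and $X$ is zero or conjugate to a root vector.

\begin{theorem}\label{main}
Let $f=\gamma1$ be any solution of the hierarchy with $f(0)=1$. Let $\lambda\in\C$ and $\gamma_\lambda=\gamma e^{\lambda L_{-1}}$.
\begin{enumerate}
\item[(i)] The system $\mathrm{BT}_\nu(\lambda)$ for $g$ is equivalent to $T_\nu(\lambda)(g\ot f)=0$. Its solutions are exactly the series $g=\gamma_\lambda v$ with $v\in V_\nu$. They form a space of dimension $N_\nu$.
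\item[(ii)] Such a $g$ solves the hierarchy if and only if $v\in\mathcal C_\nu$. This holds as soon as the finitely many Taylor coefficients of $\Omega_0(g\ot g)$ of degree at most $2d_\nu$ vanish.
\end{enumerate}
\end{theorem}

Thus one solves a linear system and imposes finitely many quadratic conditions on the initial data. There are no conditions when $V_\omega$ is the vector representation of $\mathfrak{sl}_n$. Since $g(0)=v(0)$, the transformation can be iterated for generic $v\in\mathcal C_\nu$.

The main point of the proof is that no equation is missing from \eqref{BT1} and \eqref{BT2}.

\begin{lemma}\label{ideal}
The Hirota polynomials of $\mathrm{BT}_\nu(0)$ generate the ideal
\[
J=\{P\in\C[D]:P(\partial)V_\nu=0\}.
\]
So do all the $T_{\nu,I}$ at $\lambda=0$. The ideal has codimension $N_\nu$, and the space of polynomials killed by it is $V_\nu$.
\end{lemma}

\begin{proof}
\emph{Step 1.} We claim that $T_\nu(0)(v\ot1)=0$ if and only if $v\in V_\nu$. For $\nu=\omega$ this is immediate from \eqref{vac}. For $\nu=*$ we may assume $L_0v=ev$. If $e=0$ or $e=1$, the expression vanishes by \eqref{vac}. If $e>1$, its component in $F_0\ot1$ is $(e-1)v\ot1$.

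Now $P(D)v\cdot1=P(\partial)v$, and $\C[D]$ is dual to $\C[t]$ in each degree. Hence the homogeneous polynomials $T_{\nu,I}|_{\lambda=0}$ generate $J$, and $\C[D]/J$ is the graded dual of $V_\nu$. Only the first assertion remains to be proved.

\emph{Step 2: $\nu=*$.} The ideal $J$ contains all monomials of degree at least $2h$. The first line of \eqref{BT2} generates $J$ in degrees up to $4h-2$, and in particular it generates $G$. The second line then gives all $D_m$ with $m>2h$. A monomial of degree at least $2h$ in the other variables has a divisor of degree between $2h$ and $4h-2$. This proves the assertion.

\emph{Step 3: $\nu=\omega$.} For $m>h$ we have $\Lambda_m\in z\g[z]$, so $D_m\in J$. Also $C_\omega\in J$, because $\Omega_1(V_\omega\ot1)=0$. Let $S=\C[D_a:a<h]$. Arguing as in Step 2, it suffices to show that $J\cap S$ is generated in degrees at most $h$. We do so by identifying $S/(J\cap S)$ with a ring of partial coinvariants. This identification is known \cite{Gi,Pa}, and we include a proof.

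Let $\mathcal A\subset\operatorname{End}(V_\omega)[z]$ be the commutative graded algebra generated by $z$, of degree $h$, and the $\Lambda_a$ with $0<a<h$. It is free over $\C[z]$. Setting $z=0$ gives a surjection
\[
\mathcal A/z\mathcal A\longrightarrow S/(J\cap S).
\]
At $z=\zeta^h\neq0$ we have $\Lambda_a=\zeta^a\zeta^{-\operatorname{ad}\rho}H_a$. So the kernel of $S[z]\to\mathcal A$ consists of the polynomials that vanish at all points
\begin{equation}\label{pts}
D_a=\zeta^a\mu(wH_a),\quad z=\zeta^h\qquad(w\in W,\ \zeta\ne0).
\end{equation}
Here $W$ is the Weyl group of $\hh$ and $\mu$ is a fixed $\hh$-weight of $V_\omega$. We have used that the weights of a minuscule module form one orbit.

Choose basic invariants $\chi_a\in\C[\hh]^W$ of degree $a+1$. Their gradients at the regular point $H_1$ form a basis of $\hh$. The Coxeter element $\exp(2\pi i\operatorname{ad}\rho/h)$ has the same eigenvalue on $\nabla\chi_a(H_1)$ as on $H_a$. We may therefore arrange that $\nabla\chi_a(H_1)=H_a$. Euler's identity then gives $\chi_a(H_1)=\delta_{a,h-1}$.

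Let $W_\mu$ be the stabilizer of $\mu$, and put
\[
R=\C[\hh]^{W_\mu},\qquad \bar R=R/(\chi_a:a\ne h-1).
\]
The ring $\bar R$ is free of rank $|W/W_\mu|=N_\omega$ over $\C[\chi_{h-1}]$. For fixed $\zeta\ne0$, the points $\zeta wH_1$ give $N_\omega$ distinct characters of $\bar R/(\chi_{h-1}-\zeta^h)$. Hence an element of $\bar R$ is zero exactly when it vanishes at all points $\zeta wH_1$. The functions $\mu(\nabla\chi_a)$ and $\chi_{h-1}$ take the values \eqref{pts} there. It follows that
\[
\Lambda_a\mapsto\mu(\nabla\chi_a),\qquad z\mapsto\chi_{h-1}
\]
defines a graded embedding $\mathcal A\to\bar R$.

Both $V_\omega$ and $\bar R/(\chi_{h-1})$ have Hilbert series $\sum q^{\operatorname{length}(w)}$, summed over the minimal representatives of the Weyl group modulo the stabilizer of $\omega$. For $V_\omega$ this holds because $\omega-w\omega$ has height $\operatorname{length}(w)$ when $\omega$ is minuscule. Therefore, coefficient by coefficient,
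\[
\operatorname{Hilb}\bar R\ \ge\ \operatorname{Hilb}\mathcal A\ \ge\
\frac{\operatorname{Hilb}\big(S/(J\cap S)\big)}{1-q^h}\ =\ \operatorname{Hilb}\bar R .
\]
So the embedding and the surjection are both isomorphisms, and $S/(J\cap S)$ is isomorphic to the quotient of $R$ by all the $\chi_a$.

Since $W_\mu$ is parabolic, $R$ is a polynomial ring on generators of degree at most $h$. The relations $\chi_a$ also have degree at most $h$. Adjoin the generators $D_a$ to this presentation and then eliminate the old generators. Both operations produce only relations of degree at most $h$, as required.
\end{proof}

\begin{lemma}\label{bound}
Let $f$ be any series with $f(0)=1$. If $g\ne0$ satisfies $\mathrm{BT}_\nu(\lambda)$ or $T_\nu(\lambda)(g\ot f)=0$, then its lowest homogeneous term lies in $V_\nu$. Both solution spaces therefore have dimension at most $N_\nu$.
\end{lemma}

\begin{proof}
Each Hirota polynomial is a homogeneous polynomial $P_0$ of some degree $r$, namely its value at $\lambda=0$, plus terms of lower degree. If $g_e$ is the lowest term of $g$, the part of degree $e-r$ of the equation is $P_0(\partial)g_e=0$. Apply Lemma \ref{ideal}.
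\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
From \eqref{Om} we get $[L_{-1}\ot1+1\ot L_{-1},\Omega_k]=-(k+1)\Omega_{k-1}$. Hence
\begin{equation}\label{conj}
\Omega[p(z-\lambda)]\,(\gamma_\lambda\ot\gamma_\lambda)=(\gamma_\lambda\ot\gamma_\lambda)\,\Omega[p(z)] .
\end{equation}

(i) Let $v\in V_\nu$ and $\Xi=\gamma_\lambda v\ot f=(\gamma_\lambda\ot\gamma_\lambda)(v\ot1)$. By \eqref{vac}, $\Omega_0(v\ot1)=K_\nu(v\ot1)$, and $\Omega_k(v\ot1)=0$ for $k\ge1$. Thus
\[
\Omega[z-\lambda]\Xi=K_\nu\Xi,\qquad\Omega[(z-\lambda)^j]\Xi=0\quad(j\ge2).
\]
The first relation says that $T_\nu(\lambda)\Xi=0$.

For $\nu=\omega$, apply Lemma \ref{shift} with $p=z-\lambda$, $\kappa=\Delta_\omega$ and $\kappa'=\lambda\Delta_\omega$, and set $y=0$. By \eqref{const},
\[
(C_\omega-2\lambda\Delta_\omega)D_m\,g\cdot f=2(D_{m+h}-\lambda D_m)\,g\cdot f .
\]
This is the recursion in \eqref{BT1}. For $\nu=*$, take $p=(z-\lambda)^2$ and $\kappa=\kappa'=0$. Since $\Omega^0_{k,0}=0$ for $k\le1$, we get the recursion in \eqref{BT2}. So both systems have the $N_\nu$-dimensional space of solutions $\gamma_\lambda V_\nu$. By Lemma \ref{bound} they have no others.

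(ii) By Lemma \ref{form}, the hierarchy for $g$ may be computed in $F_\nu\ot F_\nu$. By \eqref{conj},
\begin{equation}\label{gg}
\Omega_0(g\ot g)=(\gamma_\lambda\ot\gamma_\lambda)(\Omega_0+\lambda\Omega_{-1})(v\ot v).
\end{equation}
We use Kostant's quadratic equations (see \cite{PK}). They state that a nonzero vector $v$ in the irreducible $\g$-module of highest weight $\beta$ is conjugate to a highest vector if and only if $\sum u_iv\ot u^iv=|\beta|^2v\ot v$.

For $\nu=\omega$ we have $\Omega_0(v\ot v)=|\omega|^2v\ot v-\sum u_iv\ot u^iv$, which vanishes exactly on $\mathcal C_\omega$. On $\mathcal C_\omega$ also $\Omega_{-1}(v\ot v)=0$. Indeed $\Omega_{-1}$ commutes with $\g$, and it kills $1\ot1$ by the last assertion of Lemma \ref{form}.

For $\nu=*$ write $v=c+\bar X$ with $\bar X=X(-1)1$. For $k\ge-1$, $\Omega_k$ kills $1\ot1$ and its image under $X(-1)$. So $\Omega_k(v\ot v)=\Omega_k(\bar X\ot\bar X)$. Moreover
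\[
\Omega_0(\bar X\ot\bar X)=\Big(2-\sum u_i\ot u^i\Big)\bar X\ot\bar X-1\ot X(-1)^21-X(-1)^21\ot1 .
\]
If this vanishes, so does its first term, and $v\in\mathcal C_*$. Conversely, for $v\in\mathcal C_*$ we have $X(-1)^21=0$, since the level is one. Then $1+\bar X=e^{X(-1)}1$, and Lemma \ref{orbit} gives $\Omega_k(\bar X\ot\bar X)=0$ for $k\ge-1$.

In both cases \eqref{gg} therefore vanishes for $v\in\mathcal C_\nu$. Suppose now that \eqref{gg} vanishes in degrees up to $2d_\nu$. Then so does $(\Omega_0+\lambda\Omega_{-1})(v\ot v)$. Its two summands lie in different eigenspaces of $L_0\ot1+1\ot L_0$, and the first has degree at most $2d_\nu$. Hence $\Omega_0(v\ot v)=0$ and $v\in\mathcal C_\nu$.
\end{proof}

\noindent\textbf{The Boussinesq case.} For $V_\omega=\C^3$ the data of Section 2 give $C_\omega=\frac16(D_1^3+3D_1D_2)$ and
\[
\sum_{\deg y^I\le3}y^IT_{\omega,I}=(y_2-y_1^2)(D_2-D_1^2)+\big(y_1y_2+\tfrac13y_1^3\big)(D_1^3+3D_1D_2-4\lambda).
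\]
So \eqref{BT1} reads
\begin{equation}\label{bouss}
\left\{\begin{array}{l}
(D_2-D_1^2)\,g\cdot f=0,\\
(D_1^3+3D_1D_2-4\lambda)\,g\cdot f=0,\\
\big[12D_{m+3}-(D_1^3+3D_1D_2+8\lambda)D_m\big]g\cdot f=0,\qquad 3\nmid m.
\end{array}\right.
\end{equation}
At $\lambda=0$ the first two equations are those of \cite{BL} with $a=-1$. Modulo these and the Boussinesq equation for $f$, the case $m=1$ is their third equation. Both reduce to the formula for $\partial_4\psi$ in \eqref{blax} below.

\subsection{The superposition formula}

Let $\omega_1,\omega_2$ be any two minuscule weights, possibly equal. Let $\omega_3$ be the minuscule or zero weight congruent to $\omega_1+\omega_2$ modulo the root lattice. Let $Y_a$ be the component of height $-a$ of $H_{h-a}$. Apply $\exp\big(\sum_{0<a<h}D_aY_a/a\big)$ to the highest vector of $V_{\omega_1}$, and let $P_{\omega_1\omega_2}(D)$ be the coefficient of a fixed vector of weight $\omega_3-\omega_2$. The proof below shows that this weight occurs and that $P_{\omega_1\omega_2}\ne0$. The degree of $P_{\omega_1\omega_2}$ is $(\rho|\omega_1+\omega_2-\omega_3)$.

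\begin{theorem}\label{super}
Let $f,g_1,g_2$ be solutions of the hierarchy that do not vanish at $0$. Suppose that $(g_i,f)$ satisfies $\mathrm{BT}_{\nu_i}(\lambda_i)$ for $i=1,2$, with $\lambda_1\ne\lambda_2$. Define $g_{12}$ by
\begin{align}
f\,g_{12}&=P_{\omega_1\omega_2}(D)\,g_1\cdot g_2&&\text{if }(\nu_1,\nu_2)=(\omega_1,\omega_2),\label{s1}\\
f\,g_{12}&=g_1g_2-\frac{G(D)\,g_1\cdot g_2}{(\lambda_1-\lambda_2)^2}&&\text{if }\nu_1=\nu_2=*.\label{s2}
\end{align}
In both cases $g_{12}$ solves the hierarchy, $(g_{12},g_2)$ satisfies $\mathrm{BT}_{\nu_1}(\lambda_1)$, and $(g_{12},g_1)$ satisfies $\mathrm{BT}_{\nu_2}(\lambda_2)$.
\end{theorem}

\begin{proof}
We use the following standard facts \cite{FHL,DL,FZ}. The space $F_0$ is a vertex operator algebra with vertex operators $Y$, and the $F_\omega$ are its modules. There is an intertwining operator $\mathcal Y(v,x)$, $v\in F_{\omega_1}$, from $F_{\omega_2}$ to $F_{\omega_3}$. Its component $V_{\omega_1}\ot V_{\omega_2}\to V_{\omega_3}$ is a power of $x$ times a nonzero $\g$-homomorphism. Tensor products of intertwining operators are intertwining operators, and so is
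\[
\mathcal Y'(v_2,-x)v_1=e^{-xL_{-1}}\mathcal Y(v_1,x)v_2 .
\]
For the modes $a_{(n)}$ of the algebra, every intertwining operator satisfies
\begin{equation}\label{comm}
[a_{(n)},\mathcal Y(v,x)]=\sum_{j\ge0}\binom njx^{n-j}\mathcal Y(a_{(j)}v,x).
\end{equation}
In the case $*$ we take $\mathcal Y=\mathcal Y'=Y$.

Normalize $f=\gamma1$ and write $g_i=\gamma_{\lambda_i}v_i$ with $v_i\in\mathcal C_{\nu_i}$. Set $x=\lambda_1-\lambda_2$, fix a value of $\log x$, and put
\[
\Phi(v_1,v_2)=e^{\lambda_2L_{-1}}\mathcal Y(v_1,x)v_2=e^{\lambda_1L_{-1}}\mathcal Y'(v_2,-x)v_1,
\qquad\tilde g=\gamma\,\Phi(v_1,v_2).
\]
Each homogeneous component here is a finite sum.

\emph{Step 1: $\tilde g$ has the three properties.} The $\Omega_k$ are the modes $a_{(k+1)}$ of a vector $a\in F_0\ot F_0$. Let $\mathcal Z$ be $\mathcal Y\ot\mathcal Y$ or $\mathcal Y\ot Y$. By \eqref{comm},
\[
[\Omega_{-1},\mathcal Z(\Xi,x)]=\mathcal Z(\Omega_{-1}\Xi,x),\qquad
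[\Omega_0-x\Omega_{-1},\mathcal Z(\Xi,x)]=\mathcal Z(\Omega_0\Xi,x).
\]
Apply these operators to $v_2\ot v_2$, and recall that $\Omega_0$ and $\Omega_{-1}$ kill $v_i\ot v_i$. Then use \eqref{conj} with $\lambda=\lambda_2$.

The choice $\mathcal Z=\mathcal Y\ot\mathcal Y$, $\Xi=v_1\ot v_1$ gives $\Omega_0(\tilde g\ot\tilde g)=0$. The choice $\mathcal Z=\mathcal Y\ot Y$, $\Xi=v_1\ot1$ gives
\[
(\Omega_0-\lambda_1\Omega_{-1}-K_{\nu_1})(\tilde g\ot g_2)=0 .
\]
By Lemma \ref{form} and Theorem \ref{main}(i), this is $\mathrm{BT}_{\nu_1}(\lambda_1)$ for $(\tilde g,g_2)$. The same argument with $\mathcal Y'$ treats $(\tilde g,g_1)$.

\emph{Step 2: a functional $\ell$ on $F_{\nu_1}\ot F_{\nu_2}$.} For arbitrary $v_i\in V_{\nu_i}$ put
\[
\Theta(v_1\ot v_2)=e^{\lambda_1L_{-1}}v_1\ot e^{\lambda_2L_{-1}}v_2,\qquad
\Theta'(v_1\ot v_2)=\Phi(v_1,v_2)\ot1 .
\]
Let $P$ be $P_{\omega_1\omega_2}$ or $1-x^{-2}G$, and let $\ell(a_1\ot a_2)=(P(D)a_1\cdot a_2)(0)$. We claim that $\ell$ kills the image of $z^{-1}\g[z^{-1}]$, and that $\ell\,\Theta=\epsilon\,\Theta'$ after rescaling $\mathcal Y$ in the minuscule case.

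In the case $*$ we have $\ell=\epsilon(1-x^{-2}\Omega_2)$, which gives the first claim. For $v_i=c_i+X_i(-1)1$, formula \eqref{Om} gives $\epsilon\,\Omega_2\Theta(v_1\ot v_2)=-(X_1|X_2)$. So both $\ell\,\Theta$ and $\epsilon\,\Theta'$ take the value $c_1c_2+x^{-2}(X_1|X_2)$.

In the minuscule case define $\tilde\ell$ as follows: project to $V_{\omega_1}\ot V_{\omega_2}$, apply the component of $\mathcal Y(\cdot,x)$ with values in $V_{\omega_3}$, and evaluate at $t=0$. Then $\tilde\ell\ne0$ and $\tilde\ell\,\Theta=\epsilon\,\Theta'$. The functional $\tilde\ell$ kills the images of $z^{-1}\g[z^{-1}]$ and of the negative root vectors of $\g$. In particular it kills the image of each diagonal $\Lambda_{-m}$, which is multiplication by $2mt_m$. Hence $\tilde\ell(a_1\ot a_2)=(\tilde P(D)a_1\cdot a_2)(0)$ for some polynomial $\tilde P\ne0$.

To find $\tilde P$, take $a_1=\exp(\sum\xi_m\Lambda_{-m}/m)1=e^{\sum\xi_mt_m}$ and $a_2=1$. The projection of $a_1$ to $V_{\omega_1}$ is $\exp(\sum_{a<h}\xi_aY_a/a)1$. Only its component of weight $\omega_3-\omega_2$ contributes to $\tilde\ell$, and weight spaces of $V_{\omega_1}$ are one-dimensional. So $\tilde P$ is a nonzero multiple of $P_{\omega_1\omega_2}$, and the claim follows.

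\emph{Step 3: $\tilde g=g_{12}$.} Let $u\,q(z)\in\g[z]$ act on $V_{\nu_i}$ as $u\,q(z+\lambda_i)$. By \eqref{comm} and $[L_{-1},u(n)]=-nu(n-1)$, both $\Theta$ and $\Theta'$ are $\g[z]$-homomorphisms for this action. Both targets have level two, and both $\ell$ and $\epsilon$ kill the image of $z^{-1}\g[z^{-1}]$. The Poincar\'e--Birkhoff--Witt theorem therefore gives
\[
\ell\,A\,\Theta=\epsilon\,A\,\Theta'\qquad\text{for all }A\in U(\hat\g).
\]
Take $A=\Lambda_{m_1}\cdots\Lambda_{m_r}\gamma$ with $m_j\in E_+$. Only finitely many terms of $\gamma$ contribute. We find that $P(D)g_1\cdot g_2$ and $\tilde gf$ have the same Taylor coefficients.
\end{proof}

For the vector representation of $\mathfrak{sl}_n$, \eqref{s1} is the classical formula $fg_{12}=D_1g_1\cdot g_2$.

\section{The Lax pair of the hierarchy}

Put $\psi=g/f$ and $\varphi=\log f$. Choose monomials $Q_1=1,Q_2,\dots,Q_{N_\nu}$ that form a basis of $\C[D]/J$, and set
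\[
\Psi=\big(Q_1(\partial)\psi,\dots,Q_{N_\nu}(\partial)\psi\big)^{T}.
\]
Let $\mathcal P$ be the ring of polynomials in $\lambda$ and in the derivatives of $\varphi$ of order at least two.

\begin{theorem}\label{lax}
There are $N_\nu\times N_\nu$ matrices $U_m$, $m\in E_+$, with entries in $\mathcal P$, such that the following holds for every $\lambda\in\C$ and every solution $f$ of the hierarchy with $f(0)=1$. The map $g\mapsto\Psi$ is a bijection from the solutions of $\mathrm{BT}_\nu(\lambda)$ onto the solutions of
\begin{equation}\label{lin}
\partial_m\Psi=U_m\Psi\qquad(m\in E_+),
\end{equation}
and $\partial_kU_m-\partial_mU_k+[U_m,U_k]=0$ for all $k,m\in E_+$.
\end{theorem}

\begin{proof}
We have
\begin{equation}\label{nonlin}
f^{-2}\,e^{\sum y_mD_m}g\cdot f=\psi(t+y)\,e^{\varphi(t+y)+\varphi(t-y)-2\varphi(t)} .
\end{equation}
Consider an equation of $\mathrm{BT}_\nu(\lambda)$, and let $P_0$ be its polynomial at $\lambda=0$. By \eqref{nonlin}, the equation expresses $P_0(\partial)\psi$ as a $\mathcal P$-linear combination of derivatives of $\psi$ of lower degree. By Lemma \ref{ideal}, every homogeneous polynomial is a linear combination of the $Q_j$ and of multiples of the $P_0$, all of the same degree. By induction on the degree, every derivative of $\psi$ is a $\mathcal P$-linear combination of the entries of $\Psi$. The derivatives $\partial_mQ_j(\partial)\psi$ give the rows of $U_m$.

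It also follows that $\Psi(0)$ determines $g$. By Theorem \ref{main}(i), the system \eqref{lin} then has an invertible matrix solution. This gives both the bijection and the zero curvature equations.
\end{proof}

\noindent\textbf{The Boussinesq case.} Let a prime denote $\partial_1$. Put $u=2\varphi''$, $w=2\partial_2\varphi'$, $p_m=2\partial_m\varphi'$ and $r_m=2\partial_2\partial_m\varphi$. By \eqref{nonlin}, the system \eqref{bouss} becomes
\begin{equation}\label{blax}
\left\{\begin{array}{l}
\psi'''+\frac32u\psi'+\frac34(u'+w)\psi=\lambda\psi,\\[3pt]
\partial_2\psi=\psi''+u\psi,\\[3pt]
\partial_{m+3}\psi=\lambda\partial_m\psi+\frac12p_m\psi''+\frac14(r_m-p_m')\psi'
+\big(\frac12up_m+\frac1{12}p_m''-\frac14r_m'\big)\psi .
\end{array}\right.
\end{equation}
This is the classical third order spectral problem together with all its flows. With $\Psi=(\psi,\psi',\psi'')^T$ it gives $3\times3$ matrices that depend on $\lambda$, where \cite{BL} has one $4\times4$ pair without a parameter.

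Finally, the linear equation defined by \eqref{T} characterizes the hierarchy, and one value of $\lambda$ is enough.

\begin{theorem}\label{conv}
Fix $\nu$ and $\lambda$, and let $f$ be any series with $f(0)=1$. The solutions $g$ of $T_\nu(\lambda)(g\ot f)=0$ form a space of dimension at most $N_\nu$. Equality holds if and only if $f$ solves the Kac--Wakimoto hierarchy.
\end{theorem}

\begin{proof}
By Lemma \ref{bound} and Theorem \ref{main}, we only have to show that equality forces $f$ to be a solution. By \eqref{conj} and Lemma \ref{orbit}, $e^{\pm\lambda L_{-1}}$ maps solutions with $f(0)=1$ to solutions. Applying $e^{-\lambda L_{-1}}$ to $f$ and $g$, we may assume $\lambda=0$.

Suppose that equality holds and $f$ is not a solution. By Lemma \ref{orbit}, after acting by $\mathcal G$ we have $f=1+f_d+\cdots$ with $f_d\notin M$. Let $V'$ be $V_\omega$ if $\nu=\omega$, and $\g(-1)1$ if $\nu=*$. It is an eigenspace of $L_0$. Since the dimension is $N_\nu$, every nonzero homogeneous $v\in V'$ is the lowest term of some solution $g$. The part of degree $\deg v+d$ of the equation reads
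\[
T_\nu(0)(v\ot f_d+v'\ot1)=0
\]
for some $v'\in F_\nu$.

Project the first factor to $V'$ and reduce the second modulo $M$. By \eqref{vac}, the terms containing $v'$ disappear. For $\nu=*$, so does the term $f_d\ot v$. With $\bar f=f_d\bmod M$, what remains is
\[
v\ot L_0\bar f=\sum_iu_iv\ot u^i\bar f\qquad\text{for all }v\in V'.
\]
Take the trace over $V'$. Every $u_i$ has trace zero, so $L_0\bar f=0$. Hence $\bar f=0$, a contradiction.
\end{proof}

\section{Conclusions}

The B\"acklund transformation and Lax pair of \eqref{BLsys} extend, with a spectral parameter and a superposition formula, to all flows of every principal Kac--Wakimoto hierarchy of type ADE. For the exceptional types the results give the following numbers. The third column is the dimension of the family of new solutions, up to scale, for fixed $f$ and $\lambda$.
\begin{center}
\begin{tabular}{c|c|c|c}
type&size of $U_m$&new solutions&degree of $P_{\omega_1\omega_2}$ or $G$\\\hline
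$E_6$, minuscule&27&16&8 or 16\\
$E_7$, minuscule&56&27&27\\
$E_8$, $\nu=*$&249&58&60
\end{tabular}
\end{center}
All statements concern formal power series. Theorem \ref{conv} uses all the coefficients $T_{\nu,I}$, and we do not claim it for the recursive systems \eqref{BT1} and \eqref{BT2}. We have not optimized the bound $4h-2$, and twisted affine algebras are not treated.

\end{document}
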